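\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\R{\mathbb R}
\newcommand\bfA{\mathbf A}
\newcommand\frh{\mathfrak h}
\newcommand\frl{\mathfrak l}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cX{\mathcal X}
\newcommand\eps{\varepsilon}
\newcommand\p{\partial}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Bound states of magnetic Laplacians on wedges]{On the number and the disappearance of bound states of magnetic Laplacians on wedges}
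\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic Neumann Laplacian on a planar wedge is known to have a bound state for every aperture $\phi\in(0,\pi)$. We allow a Robin condition of any strength $\beta\in\R$ and settle the problem at both ends of this interval. Near $\phi=\pi$ we locate the boundary of the existence region. It passes through a point $(\pi,\beta_0)$, $\beta_0\approx-0.8$, with the tangent $\beta-\beta_0=c_*(\pi-\phi)$. We compute $c_*$ and prove that it is positive. For $\phi\to0$ we show that the number of bound states is asymptotic to $\cA(\beta)/(2\pi\phi)$, where $\cA(\beta)\in(0,\infty)$ is an explicit area; this is new also in the Neumann case. As a consequence, for $\beta$ slightly above $\beta_0$ both thin and almost flat convex wedges have bound states, while some wedges in between have none.
\end{abstract}

\maketitle

\section{Introduction}

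In a strong magnetic field, superconductivity survives longest near the surface of the sample, where corners compete with the smooth part of the boundary. The linear model of a corner is the Laplacian with a homogeneous field on an infinite wedge. The corner is preferred if this operator has an eigenvalue below the ground state energy of the half-plane; see the monographs~\cite{FH,R}. The Neumann condition describes a contact with an insulator, and the Robin condition a contact with other materials~\cite{K06}.

In the Neumann case such an eigenvalue was found for right and acute angles in~\cite{J01,Pa02,B05}. Exner, Lotoreichik, and P\'erez-Obiol~\cite{ELP} reached the apertures $\phi\lesssim0.583\pi$, and $\phi\lesssim0.595\pi$ with computer assistance. Apertures close to $\pi$ were treated in~\cite{BFKR}. Recently Kachmar and Sundqvist~\cite{KS} covered all $\phi\in(0,\pi)$. For the Robin condition the closest result is~\cite[Thm.~3.1]{ELP}. It is a sufficient condition, which on the repulsive side applies only to weak couplings.

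These existence theorems leave two questions. The first is where existence ends when the boundary becomes repulsive. On a smooth boundary the effect of curvature changes sign at a critical coupling $\beta_0<0$, as shown by Fahs, Le Treust, Raymond, and V\~u Ng\d{o}c~\cite{FLRV}. One may therefore expect that all convex wedges have a bound state as long as $\beta>\beta_0$. We give a condition for almost flat wedges which is asymptotically necessary and sufficient, and it shows that this expectation is wrong.

The second question is how many bound states there are. In the Neumann case their number tends to infinity as the wedge closes, by the small-angle analysis in~\cite{B05,R}; see~\cite{KP} for the non-magnetic Robin problem. We find the exact leading term of this number for every coupling. In particular, no repulsion removes the bound states from all wedges.

Section~\ref{sec:op} introduces the operator and the half-line model. The results are stated and discussed in Section~\ref{sec:main}. Almost flat wedges are treated in Section~\ref{sec:flat} and thin ones in Section~\ref{sec:thin}. Appendix~\ref{app} determines the sign of the constant $c_*$.

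\section{Magnetic Robin Laplacians on wedges}\label{sec:op}

We denote the Cartesian coordinates by $(s,t)$ and the polar ones by $(r,\theta)$. For $\phi\in(0,2\pi)$ let $\Omega_\phi:=\{r>0,\ 0<\theta<\phi\}$. We take $\bfA=\frac12(-t,s)$; other intensities of the field are obtained by scaling. The \emph{magnetic Robin Laplacian} with the coupling $\beta\in\R$ is the self-adjoint operator in $L^2(\Omega_\phi)$ generated by the form
\[
 \frh[u]:=\|(i\nabla+\bfA)u\|^2_{L^2(\Omega_\phi)}-\beta\|u\|^2_{L^2(\p\Omega_\phi)}
\]
on the magnetic Sobolev space $H^1_\bfA(\Omega_\phi)$. Compactly supported Lipschitz functions on $\overline{\Omega_\phi}$ form a core. The boundary is repulsive for $\beta<0$, and we put $\gamma:=-\beta$.

Consider the operators $-\frac{d^2}{dt^2}+(t-p)^2$, $p\in\R$, in $L^2(\R_+)$ with the condition $g'(0)=\gamma g(0)$. We use the following facts from~\cite[Sec.~II]{K06} and~\cite{FLRV}. As a function of $p$, the lowest eigenvalue attains its infimum $\Theta=\Theta_\beta<1$ at exactly one point $\xi>0$. Let $f$ be the positive normalised ground state for $p=\xi$, and write $f_0:=f(0)$. Then $\Theta$, $\xi$, and $f$ depend smoothly on $\gamma$, and
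\begin{equation}\label{eq:known}
 \xi^2=\Theta+\gamma^2,\qquad \frac{d\Theta}{d\gamma}=f_0^2 .
\end{equation}
We always write $y:=t-\xi$, so that $f''=(y^2-\Theta)f$. This equation extends $f$ to $\R$, and the extension is positive; see~\eqref{eq:v}. By~\eqref{eq:known}, $\gamma\xi$ is strictly increasing for $\gamma\ge0$. Hence there is exactly one coupling $\beta_0<0$ at which
\[
 \gamma\xi=1 .
\]
This is the critical coupling of~\cite{FLRV}. We check in Appendix~\ref{app} that $-0.805<\beta_0<-0.795$.

Let $\cN_\lambda(\phi,\beta)$ be the dimension of the spectral subspace of our operator for $(-\infty,\lambda)$, and set
\[
 \cN(\phi,\beta):=\cN_{\Theta_\beta}(\phi,\beta).
\]
For $\phi\le\pi$ the essential spectrum starts at $\Theta_\beta$ by~\cite[Thm.~A.1]{ELP}, so $\cN$ is the number of bound states. For reflex apertures close to $\pi$, the spectrum below $\Theta_\beta$ is discrete as well, by~\eqref{eq:lower} below.

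\section{Main results}\label{sec:main}

The theorem of~\cite{KS} states that $\cN(\phi,0)\ge1$ for all $\phi\in(0,\pi)$. Its natural extension to the Robin condition would be
\begin{equation}\label{eq:conj}
 \boxed{\ \cN(\phi,\beta)\ge1\qquad\text{for all }\phi\in(0,\pi)\text{ and }\beta>\beta_0.\ }
\end{equation}
Our first result describes the existence region near $\phi=\pi$. To state it, take $\beta=\beta_0$ and define
\begin{equation}\label{eq:Lambda}
 \Lambda(q):=\gamma-\frac{f'(-q)}{f(-q)},\qquad n(x):=\xi^{-3}\Lambda(\xi x),
\end{equation}
\begin{equation}\label{eq:I}
 I:=\int_0^\infty\left[\frac1{x^4}+\frac1{2x^2}\left(1-\frac1{n(x)}-\frac1{n(-x)}\right)\right]dx,
 \qquad c_*:=\frac{3I}{\pi\left(\xi^3+\xi^{-1}+\frac12f_0^2\right)} .
\end{equation}
We shall see that $n>0$ away from the origin and that the integral converges.

\begin{theorem}\label{thm:flat}
The following claims hold.
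\begin{enumerate}
\item[(i)] For every compact set $J\subset\R\setminus\{\beta_0\}$ there is $\delta>0$ such that, for $\beta\in J$ and $0<|\pi-\phi|<\delta$, one has $\cN(\phi,\beta)\ge1$ if and only if $(\beta-\beta_0)(\pi-\phi)>0$.
\item[(ii)] The constant $c_*$ is positive. For every $\eps>0$ there is $\delta>0$ such that, for $|\beta-\beta_0|<\delta$ and $0<|\pi-\phi|<\delta$,
\[
 \cN(\phi,\beta)\ge1\quad\text{if}\quad\frac{\beta-\beta_0}{\pi-\phi}\ge c_*+\eps,
 \qquad\quad
 \cN(\phi,\beta)=0\quad\text{if}\quad\frac{\beta-\beta_0}{\pi-\phi}\le c_*-\eps .
\]
\end{enumerate}
\end{theorem}

In particular, at $\beta=\beta_0$ no almost flat wedge has a bound state, whether it is convex or not.

The proof starts from the reduction to one half of the wedge, with a phase matched on the bisector. This device is taken from~\cite{BFKR,KS}; see also~\cite{CG}. There it is applied to particular test functions. We need lower bounds too, and turn it into an identity valid for all functions. The integration by parts behind this identity, and the weights in it, are linear versions of those used by Correggi and Rougerie in the Ginzburg--Landau theory~\cite{CR}. The term of first order in $\pi-\phi$ gives~(i), and it vanishes at $\beta_0$. The main new step is the exact solution of the variational problem which governs the second order.

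We turn to thin wedges. For $z>0$ and $p\in\R$ let $\mu_1(z,p)<\mu_2(z,p)<\dots$ be the eigenvalues associated with the form
\[
 \int_{-z/2}^{z/2}\big(|g'|^2+(\tau-p)^2|g|^2\big)d\tau-\beta\big(|g(\tfrac z2)|^2+|g(-\tfrac z2)|^2\big)
\]
in $L^2(-\frac z2,\frac z2)$. These are the band functions of a straight strip of width $z$.

\begin{theorem}\label{thm:thin}
For every $\beta\in\R$ and $\lambda\le\Theta_\beta$,
\[
 \lim_{\phi\to0+}2\pi\phi\,\cN_\lambda(\phi,\beta)=\big|\{(z,p)\in\R_+\times\R\colon\mu_1(z,p)<\lambda\}\big| .
\]
For $\lambda=\Theta_\beta$ the area $\cA(\beta)$ on the right-hand side is finite and positive. Thus
\[
 \cN(\phi,\beta)=\frac{\cA(\beta)}{2\pi\phi}+o(\phi^{-1}),\qquad\phi\to0+ .
\]
\end{theorem}

The point is that $\lambda$ may be the threshold itself. Then a constant localisation error, however small, creates infinitely many eigenvalues. We avoid this by using the same identity as in the proof of Theorem~\ref{thm:flat}.

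Together the two theorems disprove~\eqref{eq:conj}. Put $\cB_\beta:=\{\phi\in(0,\pi)\colon\cN(\phi,\beta)\ge1\}$.

\begin{corollary}\label{cor}
There are couplings $\beta_0<\beta_1\le\beta_2<0$ with the following properties.
\begin{enumerate}
\item[(i)] For $\beta\le\beta_0$ the set $\cB_\beta$ contains all small apertures and no aperture close to $\pi$.
\item[(ii)] For $\beta_0<\beta<\beta_1$ the set $\cB_\beta$ contains all small apertures and all apertures close to $\pi$, but it is not connected.
\item[(iii)] For $\beta_2<\beta\le0$ one has $\cB_\beta=(0,\pi)$.
\end{enumerate}
\end{corollary}

Hence there is in general no critical aperture separating the convex wedges with bound states from those without. We do not determine $\cB_\beta$ completely, nor the best values of $\beta_1$ and $\beta_2$, and we do not estimate the remainder in Theorem~\ref{thm:thin}.

\section{Almost flat wedges}\label{sec:flat}

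We first rewrite the form on one half of the wedge. Then we solve the limiting problem at $(\pi,\beta_0)$ and prove Theorem~\ref{thm:flat}. Constants denoted by $C$ are locally uniform in $\beta$.

\subsection{An identity on the half-wedge}
For $t\ge0$ define
\[
 G:=f'^2-(y^2-\Theta)f^2,\qquad K:=f^2-G,\qquad V:=ff'+yG .
\]
We also set $\cC_\beta:=\frac13(1-\gamma\xi)f_0^2$ and $\langle g\rangle:=\int_0^1g\,dt$. Note that $\cC_\beta$ has the sign of $\beta-\beta_0$.

\begin{lemma}\label{lem:weights}
One has $G(0)=0$, $G'=-2yf^2$, $G\ge0$, $K>0$, and
\begin{gather}
 f^2\le C(1+t)^2K,\qquad |V|\le C(1+t)K,\label{eq:w1}\\
 \int_0^\infty V\,dt=-\cC_\beta,\qquad \|yf\|^2-\|f'\|^2=\tfrac12\gamma f_0^2 .\label{eq:w2}
\end{gather}
Moreover, for $\rho\in\{K,f^2\}$ and $g\in H^1_{\rm loc}([0,\infty))$,
\begin{equation}\label{eq:hardy}
 \int_0^\infty(1+t)^2\rho\,|g-\langle g\rangle|^2dt\le C\int_0^\infty\rho\,|g'|^2dt .
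\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from~\eqref{eq:known} and the equation for $f$. Thus $G$ first increases from zero and then decreases to zero, so $G\ge0$.

Put $\omega:=1-\Theta>0$ and $f=e^{-y^2/2}v(y)$. Then $v''-2yv'=\omega v$, and the decay of $f$ forces
\begin{equation}\label{eq:v}
 v(y)={\rm const}\cdot\int_0^\infty\tau^{\omega/2-1}e^{-\tau^2-2\tau y}d\tau .
\end{equation}
So $v$ is positive, decreasing, and strictly log-convex. The function $\eta:=-v'/v$ therefore satisfies $\eta>0$ and $\eta'<0$. From $f'=-(y+\eta)f$ and $\eta'=\eta^2+2y\eta-\omega$ we find
\[
 K=-\eta'f^2>0,\qquad K'=-2\eta f^2,\qquad V=-\eta f^2-yK .
\]
Watson's lemma gives $\eta\sim\omega/(2y)$ and $\eta'\sim-\omega/(2y^2)$ as $y\to\infty$, locally uniformly in $\omega$. This proves~\eqref{eq:w1}.

It also shows that $-\rho'/\rho\sim2t$ for both weights. Hence $t^2\rho\le-(t\rho)'$ for $t\ge T$ with some $T\ge1$. For $T'>T$ we obtain
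\[
 \int_T^{T'}t^2\rho|g|^2dt\le T\rho(T)|g(T)|^2+2\int_T^{T'}t\rho|g||g'|\,dt .
\]
We apply this to $g-\langle g\rangle$. The Cauchy--Schwarz inequality and the Poincar\'e inequality on $(0,T)$ yield~\eqref{eq:hardy}.

The first identity in~\eqref{eq:w2} follows from $3V=\big((y^2-\Theta)G+yff'+f^2\big)'$. For the second, combine $\int G=-\int yG'=2\|yf\|^2$ with $\Theta=\|f'\|^2+\|yf\|^2+\gamma f_0^2$.
\end{proof}

Let $\kappa:=\cot(\phi/2)$. The half of the wedge adjacent to the ray $\theta=0$ is $\Omega^+:=\{t>0,\ s>\kappa t\}$. We call $w\colon\overline{\Omega^+}\to\mathbb C$ \emph{admissible} if it is Lipschitz, has compact support, and satisfies
\begin{equation}\label{eq:adm}
 e^{-i\kappa y^2/2}\,w(\kappa t,t)\in\R\qquad\text{for all }t\ge0 .
\end{equation}
Define
\[
 \cD[w]:=\int_{\Omega^+}\big(K|\nabla w|^2+G|w_t+iw_s|^2\big)ds\,dt,\qquad
 \cE[w]:=\cD[w]+\kappa\int_0^\infty V|w(\kappa t,t)|^2dt .
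\]

\begin{proposition}\label{prop:id}
One has $\cN(\phi,\beta)\ge1$ if and only if $\cE[w]<0$ for some admissible $w$.
\end{proposition}

\begin{proof}
Reflection in the bisector followed by complex conjugation is an antiunitary involution which preserves $\frh$. Every $u$ equals $u_1+iu_2$ with invariant $u_1,u_2$, and the form $\frh-\Theta\|\cdot\|^2$ is additive under this splitting. So it suffices to consider invariant $u$ in the core. These correspond to functions on $\Omega^+$ which are real on the bisector. We substitute
\begin{equation}\label{eq:sub}
 \bar u=e^{i(\xi s-st/2-\kappa\xi^2/2)}f(t)\,w(s,t).
\end{equation}
Reality on the bisector becomes~\eqref{eq:adm}, and $\frac12(\frh[u]-\Theta\|u\|^2)$ equals
\[
 \int_{\Omega^+}\Big(|(fw)_t|^2+f^2|(-i\p_s-y)w|^2-\Theta f^2|w|^2\Big)ds\,dt+\gamma f_0^2\int_0^\infty|w(s,0)|^2ds .
\]
The first integrand is $f^2|\nabla w|^2+\p_t(ff'|w|^2)+G'\Im(\bar ww_s)$, and
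\[
 G'\Im(\bar ww_s)=2G\Im(\bar w_sw_t)+\p_t\big(G\Im(\bar ww_s)\big)-\p_s\big(G\Im(\bar ww_t)\big).
\]
The terms which are not in divergence form add up to the integrand of $\cD$. To the others we apply the divergence theorem. On $t=0$ they cancel the Robin term, because $G(0)=0$. On the bisector they contribute the integral over $t>0$ of
\[
 \kappa ff'|w|^2+G\Im\Big(\bar w\,\frac{d}{dt}w(\kappa t,t)\Big)=\kappa V|w|^2,
\]
where we used~\eqref{eq:adm}. Hence $\frh[u]-\Theta\|u\|^2=2\cE[w]$.
\end{proof}

In the rest of this section $|\kappa|\le1$. We use the coordinates $(x,t)$ with $x:=s-\kappa t$, in which $\Omega^+$ becomes $Q:=\R_+^2$ and
\[
 \cD[w]=\int_Q\Big(K\big(|w_x|^2+|w_t-\kappa w_x|^2\big)+G\,|w_t+(i-\kappa)w_x|^2\Big)dx\,dt .
\]
Let $c=c(w)$ be the mean of $w$ over $(0,1)^2$. For all $w\in H^1_{\rm loc}(\overline Q)$ we have
\begin{equation}\label{eq:trace}
 \int_0^\infty(1+t)K\,|w(0,t)-c|^2dt\le C\cD[w].
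\end{equation}
Indeed, for every $t$,
\[
 (1+t)|w(0,t)-c|^2\le\int_0^1\big(2(1+t)^2|w-c|^2+|w_x|^2\big)dx .
\]
It remains to use~\eqref{eq:hardy} and the Poincar\'e inequality for $x\mapsto\langle w(x,\cdot)\rangle$ on $(0,1)$.

\subsection{The limiting problem}
In this subsection $\beta=\beta_0$, so that $\int V=0$, and $\cD$ is taken with $\kappa=0$. Let $\cX$ consist of those $\psi\in H^1_{\rm loc}(\overline Q)$ for which $\cD[\psi]<\infty$ and $\Im\psi(0,t)=y^2/2$. Set
\[
 \cF[\psi]:=\cD[\psi]+2\int_0^\infty V\Re\psi(0,t)\,dt,\qquad \cF_*:=\inf_{\cX}\cF .
\]
Fix a smooth compactly supported function $\zeta\colon\R\to[0,1]$ which equals $1$ on $[0,1]$. We call $\psi$ \emph{simple} if
\begin{equation}\label{eq:simple}
 \psi=\tfrac i2y^2\zeta(x)+\psi_1,
\end{equation}
where $\psi_1$ is bounded, Lipschitz, real on $x=0$, and constant for large $x$.

\begin{proposition}\label{prop:F}
One has $\cF_*=\dfrac{2f_0^2}{\pi\xi^2}\,I$. The infimum over simple functions is the same.
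\end{proposition}

\begin{proof}
\emph{Step 1: Fourier transform.} Extend $\psi\in\cX$ by $\psi(-x,t)=\overline{\psi(x,t)}$. Let $g_1=\psi_x$ and $g_2=\psi_t$, computed away from $x=0$. Since $\psi$ jumps by $iy^2$ there,
\[
 \p_xg_2-\p_tg_1=2iy\,\delta(x).
\]
Write $\hat g(q,t)=\int e^{-iqx}g\,dx$. By the symmetry, $\hat g_1$ is imaginary and $\hat g_2$ is real. Hence, for almost every $q$, there is a real function $a_q(t)$ with
\[
 \hat g_1=i(qa_q-y^2),\qquad\hat g_2=a_q' .
\]
Plancherel's theorem gives $\cD[\psi]=\frac1{4\pi}\int_\R d_q[a_q]\,dq$, where
\[
 d_q[a]:=\int_0^\infty\Big(K\big((qa-y^2)^2+a'^2\big)+G\,(a'-qa+y^2)^2\Big)dt .
\]
Conversely, every measurable family of real functions $a_q$ with $\int d_q[a_q]\,dq<\infty$ comes from an element of $\cX$. To see this, define $g_1,g_2$ by the same formulae and integrate the curl-free field $(g_1+iy^2\delta(x),g_2)$. The primitive has the required symmetry after subtracting a constant.

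Since $\int V=0$, the bounds~\eqref{eq:w1} and~\eqref{eq:hardy} show that
\begin{equation}\label{eq:Va}
 \Big|\int_0^\infty Va\,dt\Big|^2\le C\int_0^\infty K|a'|^2dt .
\end{equation}
Thus $x\mapsto\int V\Re\psi(x,t)\,dt$ belongs to $H^1(\R)$, and its Fourier transform is $\frac12\int V(a_q+a_{-q})\,dt$. Fourier inversion at $x=0$ yields
\begin{equation}\label{eq:Fq}
 \cF[\psi]=\frac1{4\pi}\int_0^\infty\big(e_q[a_q]+e_{-q}[a_{-q}]\big)dq,\qquad e_q[a]:=d_q[a]+4\int_0^\infty Va\,dt .
\end{equation}

\emph{Step 2: minimisation for fixed $q\ne0$.} Let $d_q[a]<\infty$. By~\eqref{eq:w1} and~\eqref{eq:hardy} with $\rho=K$ we have $fa\in L^2$. The term with $G$ then gives $fa'\in L^2$, and~\eqref{eq:hardy} with $\rho=f^2$ gives $tfa\in L^2$. So $U:=fa$ lies in the domain of the form
\[
 \frl_q[U]:=\int_0^\infty\Big(U'^2+\big((y-q)^2-\Theta\big)U^2\Big)dt+\gamma U(0)^2 .
\]
The integrand of $d_q[a]$ equals $f^2a'^2+f^2(qa-y^2)^2-2G(qa-y^2)a'$. Integrating its last term by parts, we get
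\[
 e_q[a]=\frl_q[U]+2(S,U)+\|y^2f\|^2,\qquad S:=(2y^3-qy^2)f+2f' .
\]
The form $\frl_q$ is positive definite, because $\xi$ is the only minimum point of the band function. Its minimum under the condition $Z(0)=1$ is attained at $Z=f(\cdot-q)/f(-q)$ and equals $\Lambda(q)$. In particular, $\Lambda(q)>0$.

Direct substitution shows that
\[
 U_0:=\Big(\frac{y^2}q+\frac2{q^3}\Big)f-\frac2{q^2}f'
\]
solves $-U_0''+((y-q)^2-\Theta)U_0=-S$. As $f''(0)=\gamma^2f_0$, it satisfies
\[
 \gamma U_0(0)-U_0'(0)=h:=2\xi f_0/q .
\]
For $U=U_0+Z$ we therefore have
\[
 e_q[a]=\frl_q[Z]+2hZ(0)+hU_0(0)+(S,U_0)+\|y^2f\|^2 .
\]
The minimum of the first two terms is attained and equals $-h^2/\Lambda(q)$. The even parts in $q$ of the next two terms are, respectively,
\[
 f_0^2\Big(\frac{2\xi^3}{q^2}+\frac{4\xi}{q^4}\Big)
 \qquad\text{and}\qquad
 -\|y^2f\|^2+\frac{4\|yf\|^2-4\|f'\|^2-2\xi^3f_0^2}{q^2}.
\]
Here we used $2\int y^3ff'=\xi^3f_0^2-3\|yf\|^2$. With~\eqref{eq:w2} we arrive at
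\begin{equation}\label{eq:min}
 \min e_q+\min e_{-q}=8f_0^2\left[\frac\xi{q^4}+\frac\gamma{2q^2}-\frac{\xi^2}{2q^2}\Big(\frac1{\Lambda(q)}+\frac1{\Lambda(-q)}\Big)\right].
\end{equation}

\emph{Step 3: the value of $\cF_*$.} Let $a_q$ now be the minimiser of $e_q$. Comparing it with $a=0$ and using~\eqref{eq:Va}, we get $d_q[a_q]\le C$. Next we compare it with $a=y^2/q$. Since $d_q[y^2/q]\le Cq^{-2}$ and
\[
 \Big|\int_0^\infty V(a_q-y^2/q)\,dt\Big|\le C|q|^{-1}d_q[a_q]^{1/2},
\]
we get $d_q[a_q]\le Cq^{-2}$. By Step~1, the minimisers come from an element of $\cX$. So $\cF_*$ is obtained by inserting~\eqref{eq:min} into~\eqref{eq:Fq}. The substitution $q=\xi x$ and the relation $\gamma\xi=1$ give the stated value.

\emph{Step 4: simple functions.} By~\eqref{eq:trace}, $\cF$ is continuous with respect to the seminorm $\cD^{1/2}$. Given $\psi\in\cX$, define $\psi_1$ by~\eqref{eq:simple}, and put $m(x):=\langle\psi_1(x,\cdot)\rangle$ and $g:=\psi_1-m$. Both $m$ and $g$ are real on $x=0$. We have $m'\in L^2(\R_+)$, and $fg\in L^2(Q)$ by Lemma~\ref{lem:weights}. Consequently
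\[
 m(\min\{x,L\})+\zeta(x/L)\zeta(t/L)\,g\ \longrightarrow\ \psi_1,\qquad L\to\infty,
\]
in this seminorm. For fixed $L$ it remains to approximate both summands, in $H^1$ of a bounded set, by Lipschitz functions which are real on $x=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}
We begin with two general estimates for small $\kappa\ne0$. By~\eqref{eq:w1}, \eqref{eq:w2}, and~\eqref{eq:trace},
\[
 \cE[w]\ge\cD[w]-\kappa\,\cC_\beta|c|^2-C|\kappa|\big(|c|\,\cD[w]^{1/2}+\cD[w]\big).
\]
Hence, for small $|\kappa|$,
\begin{equation}\label{eq:lower}
 \cE[w]\ge\tfrac12\cD[w]-\kappa^2\Big(\frac{\cC_\beta}\kappa+C\Big)|c|^2 .
\end{equation}

For an upper bound, fix $\psi_1$ as in~\eqref{eq:simple}. Form $\psi$ with the function $y=t-\xi$ belonging to the given $\beta$, and put
\[
 w_L:=\zeta(x/L)\,\zeta(t/L)\,(1+\kappa\Re\psi)\,e^{i\kappa\Im\psi}.
\]
This function is admissible. The product of the last two factors is constant for large $x$, so the cut-offs cost $O(1/L)$. The gradient of this product is $\kappa\nabla\psi+O(\kappa^2(1+t)^4)$ and vanishes for large $x$. Therefore
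\begin{equation}\label{eq:upper}
 \lim_{L\to\infty}\cE[w_L]=\kappa^2\Big(\cF_\beta[\psi]-\frac{\cC_\beta}\kappa+O(\kappa)\Big).
\end{equation}
Here $\cF_\beta$ is the functional $\cF$ with the weights belonging to $\beta$. The number $\cF_\beta[\psi]$ is continuous in $\beta$, and the remainder is locally uniform in $\beta$.

(i) As $\phi\to\pi$ we have $|\cC_\beta/\kappa|\to\infty$ uniformly on $J$. The sign of $\cC_\beta/\kappa$ is that of $(\beta-\beta_0)(\pi-\phi)$. The claim follows from~\eqref{eq:lower}, from~\eqref{eq:upper} with $\psi_1=0$, and from Proposition~\ref{prop:id}.

(ii) Positivity of $c_*$ is proved in Proposition~\ref{prop:I}. By~\eqref{eq:known}, the derivative of $\gamma\xi$ with respect to $\gamma$ at the critical coupling is $\xi^{-2}(\xi^3+\xi^{-1}+\frac12f_0^2)$. Together with Proposition~\ref{prop:F} this gives
\[
 \frac{\cC_\beta}\kappa=(1+o(1))\,\frac{\cF_*}{c_*}\cdot\frac{\beta-\beta_0}{\pi-\phi},\qquad(\phi,\beta)\to(\pi,\beta_0).
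\]
So it suffices to prove the following for each $\eps>0$ and $(\kappa,\beta)$ close to $(0,\beta_0)$: one has $\cN\ge1$ if $\cC_\beta/\kappa\ge\cF_*+\eps$, and $\cN=0$ if $\cC_\beta/\kappa\le\cF_*-\eps$. The first assertion follows from~\eqref{eq:upper} with a simple $\psi$ such that $\cF[\psi]<\cF_*+\eps/2$.

Suppose that the second one fails. Then there are $(\kappa_j,\beta^{(j)})\to(0,\beta_0)$ and admissible $w_j$ with $\cC_j/\kappa_j\le\cF_*-\eps$ and $\cE_j[w_j]<0$, where the index $j$ refers to these parameters. By~\eqref{eq:lower}, $c_j:=c(w_j)\ne0$, and we can write
\[
 w_j=c_j(1+\kappa_j\psi_j)\qquad\text{with}\quad c(\psi_j)=0,\quad\cD_j[\psi_j]\le C .
\]
Along a subsequence, $\psi_j\to\psi$ weakly in $H^1$ of every bounded rectangle in $Q$. The traces on $x=0$ converge in $L^2_{\rm loc}$ and almost everywhere.

Let $t,t'$ be two points of convergence. By~\eqref{eq:adm}, the quotient of the values of $e^{-i\kappa_jy_j^2/2}(1+\kappa_j\psi_j(0,\cdot))$ at $t$ and $t'$ is real. Expanding it to first order in $\kappa_j$, we see that $\Im\psi(0,t)-y^2/2$ is constant. Adding an imaginary constant to $\psi$ does not change $\cF[\psi]$.

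Finally,
\[
 0>\frac{\cE_j[w_j]}{\kappa_j^2|c_j|^2}=\cD_j[\psi_j]+2\int_0^\infty V_j\Re\psi_j(0,t)\,dt+\kappa_j\int_0^\infty V_j|\psi_j(0,t)|^2dt-\frac{\cC_j}{\kappa_j}.
\]
The integrand of $\cD_j$ is a non-negative quadratic form whose coefficients converge locally uniformly. So $\cD[\psi]\le\liminf\cD_j[\psi_j]$, and $\psi\in\cX$ up to a constant. By~\eqref{eq:w1} and~\eqref{eq:trace}, the integrals $\int|V_j||\psi_j(0,t)|^2dt$ are bounded. Hence the third term tends to zero. The second term converges, since its tails are uniformly small by the Cauchy--Schwarz inequality. We obtain $0\ge\cF[\psi]-\cF_*+\eps\ge\eps$, a contradiction.\qed

\section{Thin wedges}\label{sec:thin}

In this section we prove Theorem~\ref{thm:thin} and then Corollary~\ref{cor}. Put $z:=\phi r$ and $\vartheta:=\theta/\phi-\frac12$. After the gauge transformation with the phase $\frac12r^2(\theta-\frac\phi2)$, we have $\|u\|^2=\iint|u|^2z\,d\vartheta\,dr$ and
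\begin{equation}\label{eq:polar}
 \frh[u]=\int_0^\infty\left\{\int_{-1/2}^{1/2}\Big(z|(i\p_r-z\vartheta)u|^2+z^{-1}|\p_\vartheta u|^2\Big)d\vartheta-\beta\sum_\pm|u(r,\pm\tfrac12)|^2\right\}dr .
\end{equation}
Freezing $z$ gives the form of a straight strip of width $z$.

By the \emph{index} of a form we mean the maximal dimension of a subspace on which it is negative. We shall use twice that
\begin{equation}\label{eq:bessel}
 \int_0^R\big(|g'|^2-|g|^2\big)\varrho\,d\varrho,\quad g(R)=0,\qquad\text{has index at most }R/\pi+1 .
\end{equation}
Indeed, this index is the number of zeros of the Bessel function $J_0$ in $(0,R)$.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
\emph{Step 1: the strip.} The second eigenfunction on $(-\frac z2,\frac z2)$ has an interior zero. Restrict it to the left nodal interval and extend it by zero to the right. This gives a test function for a half-line operator of Section~\ref{sec:op}, and it is not an eigenfunction. Hence $\mu_2(z,p)>\Theta$ for all $z,p$.

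Next, the test function $g(\tau)=f(\xi-|\tau|)$ on $(-\xi,\xi)$ has energy $\Theta\|g\|^2+2f(\xi)f'(\xi)$, and $f'(\xi)=-\eta(0)f(\xi)<0$. Thus
\begin{equation}\label{eq:pos}
 \mu_1(2\xi,0)<\Theta ,
\end{equation}
and $\cA(\beta)>0$ by continuity.

The functions $\mu_k(z,\cdot)$ are analytic and tend to infinity as $|p|\to\infty$. So their level sets are finite, and
\[
 \nu(z,\lambda):=\frac1{2\pi}\sum_{k\ge1}\big|\{p\colon\mu_k(z,p)<\lambda\}\big|
\]
is continuous in $\lambda\in\R$. For $\lambda\le\Theta$ only $k=1$ contributes.

A segment of the strip of length $L$ has $(\nu(z,\lambda)+o(1))L$ eigenvalues below $\lambda$ as $L\to\infty$. With periodic conditions at the ends this is clear, since the eigenvalues are $\mu_k(z,2\pi j/L)$, $j\in\mathbb Z$. With Dirichlet conditions the number is not larger. For the opposite inequality, apply the IMS formula to the periodic problem, with two overlapping arcs of lengths $L$ and $\sqrt L$. The localisation error is $O(1/L)$, and the short arc carries $O(\sqrt L)$ eigenvalues.

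\emph{Step 2: the middle part.} For $0<a<b$ let $\cN^{a,b}_\lambda$ be the index of $\frh-\lambda\|\cdot\|^2$ on functions supported in $\{a\le z\le b\}$. We claim that, for every $\lambda\in\R$,
\begin{equation}\label{eq:mid}
 \lim_{\phi\to0+}\phi\,\cN^{a,b}_\lambda=\int_a^b\nu(z,\lambda)\,dz .
\end{equation}
On an interval $|z-z_0|\le2\ell$ with $z_0\in[a,b]$, the form~\eqref{eq:polar} and the squared norm differ from the frozen ones by at most $C\ell$ times the squared form norm of the strip. Hence the index on such an interval lies between the numbers of eigenvalues below $\lambda\pm C'\ell$ of the corresponding Dirichlet segment.

Disjoint $z$-intervals of length $\ell$ now give a lower bound on $\cN^{a,b}_\lambda$. Overlapping intervals of length $\ell+\ell^2$ give an upper bound, with an IMS error $O(\phi^2\ell^{-4})$. We let $\phi\to0$ and use Step~1. The same comparison of forms shows that $\nu(z_0,\lambda\pm C'\ell)$ lies between the two values $\nu(z,\lambda\pm C''\ell)$ for $|z-z_0|\le2\ell$. So both bounds tend to the integral in~\eqref{eq:mid} as $\ell\to0$.

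\emph{Step 3: the tip.} Let $\lambda\le\Theta$, let $a$ be small and $b$ large. We apply the IMS formula with three functions of $z$, supported in $\{z\le2a\}$, $\{a\le z\le b+1\}$, and $\{z\ge b\}$. The error potential is at most $C_a\phi^2$, and it vanishes for $z>b+1$. The index $\cN_\lambda$ is at most the sum of the indices of the three localised forms. By~\eqref{eq:mid} and the continuity of $\nu$ in $\lambda$, the error does not affect the leading term of the middle one.

For small $\phi$, the trace inequality on $(-\frac12,\frac12)$ bounds the first form from below by
\[
 \frac12\int_0^{2a/\phi}\!\!\int_{-1/2}^{1/2}\big(z|\p_ru|^2+z^{-1}|\p_\vartheta u|^2-C_1|u|^2\big)d\vartheta\,dr,
\]
with $C_1$ independent of $a$ and $\phi$. We expand $u$ in the Neumann eigenfunctions in $\vartheta$. If $2aC_1\le\pi^2$, only the constant mode can contribute negatively. For this mode the substitution $\varrho=2\sqrt{C_1r/\phi}$ leads to~\eqref{eq:bessel}. The index is therefore at most $C\sqrt a/\phi+1$.

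\emph{Step 4: the far part.} In $\{z\ge b\}$ we localise once more, using two functions of $\vartheta$ whose derivatives are supported in $|\vartheta|\le\frac14$. By symmetry it suffices to treat the piece adjacent to the ray $\theta=0$. We extend it by zero to the half-plane $t>0$. For small $\phi$ it is supported in $\{\phi s\ge b/2\}$, and on its support the total error potential is at most
\[
 W:=Cb^{-2}\,\mathbf 1_{\{t\ge\phi s/4\}}+C_a\phi^2\,\mathbf 1_{\{\phi s\le b+1\}} .
\]
We return to the original gauge, write this piece as in~\eqref{eq:sub}, and put $m(s):=\langle w(s,\cdot)\rangle$. The computation in the proof of Proposition~\ref{prop:id} applies on the half-plane, where there is no bisector term. With Lemma~\ref{lem:weights} it gives
\[
 \frh[u]-\Theta\|u\|^2\ge\iint K|\nabla w|^2ds\,dt\ge c_1\int|m'|^2ds+c_1\iint f^2|w-m|^2ds\,dt
\]
for some $c_1=c_1(\beta)>0$. On the other hand, $W|u|^2\le2Wf^2|w-m|^2+2Wf^2|m|^2$. For large $b$, and $\phi$ small in terms of $a$ and $b$, we have $2W\le c_1$ and $\int Wf^2dt\le Ce^{-\phi s}$. The localised form is then bounded from below by
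\[
 c_1\int_{b/(2\phi)}^\infty\big(|m'|^2-C_2e^{-\phi s}|m|^2\big)ds,\qquad m\big(b/(2\phi)\big)=0,
\]
with $C_2$ independent of $a$, $b$, and $\phi$. The substitution $\varrho=2\phi^{-1}\sqrt{C_2}\,e^{-\phi s/2}$ leads again to~\eqref{eq:bessel}. The two pieces together have index at most $Ce^{-b/4}/\phi+2$.

\emph{Step 5: conclusion.} We have shown that
\[
 \int_a^b\nu\,dz\le\liminf_{\phi\to0+}\phi\,\cN_\lambda\le\limsup_{\phi\to0+}\phi\,\cN_\lambda\le\int_a^{b+1}\nu\,dz+C\sqrt a+Ce^{-b/4},
\]
where $\nu=\nu(z,\lambda)$. The right-hand side is finite for one pair $(a,b)$, and the first inequality holds for all pairs. So $\int_0^\infty\nu\,dz<\infty$. Letting $a\to0$ and $b\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Small apertures belong to $\cB_\beta$ for every $\beta$, by Theorem~\ref{thm:thin}. By Theorem~\ref{thm:flat}, apertures close to $\pi$ belong to $\cB_\beta$ for $\beta>\beta_0$ and do not belong to it for $\beta\le\beta_0$. If $\beta-\beta_0>0$ is small, Theorem~\ref{thm:flat}\,(ii) with $\eps=c_*/2$ shows that
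\[
 \pi-2(\beta-\beta_0)/c_*\notin\cB_\beta .
\]
This proves (i) and (ii).

For (iii), we use~\eqref{eq:pos} at $\beta=0$ and continuity to choose $\beta'\in(\beta_0,0)$ for which $\inf\mu_1<\Theta_0$. We apply Theorem~\ref{thm:thin} with the coupling $\beta'$ and $\lambda=\Theta_0$. Both $\frh$ and $\Theta_\beta$ decrease in $\beta$, so small apertures belong to $\cB_\beta$ uniformly in $\beta\in[\beta',0]$. The same is true of apertures close to $\pi$, by Theorem~\ref{thm:flat}\,(i).

On the remaining compact interval of apertures, $\cN(\phi,0)\ge1$ by~\cite[Thm.~1.1]{KS}. The condition $\cN\ge1$ is open in $(\phi,\beta)$, because a test function can be moved to a nearby wedge by a linear map close to the identity. Compactness yields (iii).
\end{proof}

\appendix
\section{The sign of the constant $c_*$}\label{app}

In this appendix $\beta=\beta_0$ and $k:=\xi^2$. The integrand in~\eqref{eq:I} is negative near zero and positive near infinity, so the sign of $I$ needs an estimate. We obtain it from explicit barriers for a Riccati equation.

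\begin{proposition}\label{prop:I}
One has $1.545<k<1.58$ and $I>0.002$. In particular, $-0.805<\beta_0<-0.795$ and $c_*>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: bounds on $k$.} We use $v$, $\eta$, and $\omega$ from the proof of Lemma~\ref{lem:weights}. Here $\Theta=k-1/k$ and $\eta_0:=\eta(-\xi)=\xi-\gamma$. Integrating $(e^{-y^2}v')'=\omega e^{-y^2}v$ over $(-\xi,\infty)$, we get
\[
 \eta_0=\omega\int_0^\infty e^{-t^2+2\xi t}\,\frac{v(t-\xi)}{v(-\xi)}\,dt .
\]
The quotient lies between $e^{-\eta_0t}$ and $1$, since $v$ is log-convex and decreasing. The upper bound gives
\[
 \sqrt k-1/\sqrt k<\sqrt\pi\,e^k\,(1-k+1/k).
\]
For $k\ge1$ the left-hand side increases and the right-hand side decreases. At $k=1.58$ they equal $0.461\ldots$ and $0.455\ldots$, so $k<1.58$.

For the lower bound note that $2\xi-\eta_0=\xi+\gamma\ge2$ and $\eta_0=\Theta/(\xi+\gamma)$. Thus
\[
 \frac\Theta2\ge(1-\Theta)\int_0^\infty e^{-t^2+2t}dt>4.4\,(1-\Theta).
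\]
Hence $\Theta>0.8979$ and $k>1.545$. Consequently
\[
 b:=(k^2-1)/5\in(0.275,\,0.3).
\]

\emph{Step 2: the Riccati equation.} The equation for $f$ and~\eqref{eq:known} give $\Lambda(0)=0$ and $\Lambda'=q^2+2\xi q+2\gamma\Lambda-\Lambda^2$. Therefore
\begin{equation}\label{eq:ric}
 n'=x^2+2x+2n-k^2n^2,\qquad n(0)=0 .
\end{equation}
We know that $n>0$ for $x\ne0$. So $M:=x^2/n$ is analytic on $\R$, with $M(0)=1$, and
\[
 \cR[M]:=xM'+(x+2)M^2+2(x-1)M-k^2x^3=0 .
\]
Comparing coefficients, we find
\[
 M=P+\frac{x^4}{12}+O(x^5),\qquad P:=1-x+\frac{x^2}2+bx^3 .
\]
The integrand of $I$ equals $x^{-4}\big[1+\frac{x^2}2-\frac12(M(x)+M(-x))\big]$. It tends to $-\frac1{12}$ as $x\to0$.

\emph{Step 3: the interval $[0,\frac54]$.} Put $P_+:=P+\frac19x^4(1-x)$ and $P_-:=P+\frac1{10}x^4$. Expanding, we get
\begin{align*}
 x^{-4}\,\cR[P_+](x)&=\tfrac16-\tfrac{19}{36}x+(2b^2+b)x^2+x^3B_+(x),\\
 x^{-4}\,\cR[P_-](-x)&=\tfrac1{10}-\tfrac14x+x^2B_-(x),
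\end{align*}
where
\begin{align*}
 B_+(x)&=b^2+\frac{4b+1}9-\frac{(7+18b)x+(3+18b)x^2-x^4}{81},\\
 B_-(x)&=2b^2+b-\Big(b^2+\frac{4b+1}{10}\Big)x+\frac{1+10b}{50}\,x^2-\frac{x^3}{100}.
\end{align*}
For $b\in(0.275,0.3)$ both $B_\pm$ decrease on $[0,\frac54]$, and
\[
 B_+(\tfrac54)=b^2-\tfrac{13}{72}b-\tfrac{511}{20736}>0,\qquad
 B_-(\tfrac54)=\tfrac34b^2+\tfrac{13}{16}b-\tfrac{29}{256}>\tfrac5{32}.
\]
Moreover, $(\frac{19}{36})^2<\frac23(2b^2+b)$ and $\frac1{10}-\frac14x+\frac5{32}x^2=\frac1{10}(1-\frac54x)^2$. Hence $\cR[P_+]>0$ on $(0,\frac54]$ and $\cR[P_-]>0$ on $[-\frac54,0)$.

The differences $P_\pm-M$ are positive for small $x\ne0$. Suppose that one of them vanishes in its interval. At the zero closest to the origin we would have $\cR[P_\pm]=x(P_\pm-M)'\le0$, which is impossible. So $M<P_+$ on $(0,\frac54]$ and $M<P_-$ on $[-\frac54,0)$. The contribution of $[0,\frac54]$ to $I$ is thus at least
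\[
 -\int_0^{5/4}\Big(\frac1{20}+\frac{1-x}{18}\Big)dx=-\frac{17}{192}.
\]

\emph{Step 4: the interval $[\frac54,\infty)$.} Since $\Lambda(-q)=\gamma+q-\xi+\eta(q-\xi)$ and $\eta>0$,
\[
 n(-x)>\frac{x-1+1/k}{k}>\frac{x-0.368}{1.58}.
\]
We claim that also
\[
 n(x)>l(x):=\frac{x+1.1}{1.58}.
\]
At $x=\frac54$ we have $M<P_+<1.05$, so $n>1.488>l$. At a point $x\ge\frac54$ where $n=l$, equation~\eqref{eq:ric} would give
\[
 n'-l'>\frac{2x+1.2}{1.58}-0.2x-1.21>0 .
\]
This is impossible at the first such point, and the claim follows. In particular, $I$ converges at infinity.

Finally,
\[
 \int_{5/4}^\infty\frac{dx}{x^2(x+a)}=\frac4{5a}-\frac1{a^2}\log\Big(1+\frac{4a}5\Big).
\]
This is less than $0.2056$ for $a=1.1$ and less than $0.4011$ for $a=-0.368$. Adding up the contributions, we obtain
\[
 I>-\frac{17}{192}+\frac{64}{375}+\frac25-0.79\,(0.2056+0.4011)>0.002 .\qedhere
\]
\end{proof}

\begin{thebibliography}{BFKR24}

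\bibitem[B05]{B05}
V.~Bonnaillie, On the fundamental state energy for a Schr\"odinger operator with magnetic field in domains with corners, \emph{Asymptot. Anal.} \textbf{41} (2005), 215--258.

\bibitem[BFKR24]{BFKR}
V.~Bonnaillie-No\"el, S.~Fournais, A.~Kachmar, and N.~Raymond, Discrete spectrum of the magnetic Laplacian on perturbed half-planes, \emph{Bull. Lond. Math. Soc.} \textbf{56} (2024); arXiv:2208.13646.

\bibitem[CG21]{CG}
M.~Correggi and E.\,L.~Giacomelli, Almost flat angles in surface superconductivity, \emph{Nonlinearity} \textbf{34} (2021), 7633--7661.

\bibitem[CR14]{CR}
M.~Correggi and N.~Rougerie, On the Ginzburg--Landau functional in the surface superconductivity regime, \emph{Comm. Math. Phys.} \textbf{332} (2014), 1297--1343.

\bibitem[ELP18]{ELP}
P.~Exner, V.~Lotoreichik, and A.~P\'erez-Obiol, On the bound states of magnetic Laplacians on wedges, \emph{Rep. Math. Phys.} \textbf{82} (2018), 161--185. Theorem numbers refer to arXiv:1703.03667.

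\bibitem[FLRV24]{FLRV}
R.~Fahs, L.~Le Treust, N.~Raymond, and S.~V\~u Ng\d{o}c, Boundary states of the Robin magnetic Laplacian, \emph{Doc. Math.} \textbf{29} (2024); arXiv:2308.16817.

\bibitem[FH]{FH}
S.~Fournais and B.~Helffer, \emph{Spectral Methods in Surface Superconductivity}, Birkh\"auser, Boston, 2010.

\bibitem[J01]{J01}
H.~Jadallah, The onset of superconductivity in a domain with a corner, \emph{J. Math. Phys.} \textbf{42} (2001), 4101--4121.

\bibitem[K06]{K06}
A.~Kachmar, On the ground state energy for a magnetic Schr\"odinger operator and the effect of the De Gennes boundary condition, \emph{J. Math. Phys.} \textbf{47} (2006), 072106.

\bibitem[KS26]{KS}
A.~Kachmar and M.~Sundqvist, Bound states for the magnetic Neumann Laplacian in planar sectors, arXiv:2607.12600.

\bibitem[KP18]{KP}
M.~Khalile and K.~Pankrashkin, Eigenvalues of Robin Laplacians in infinite sectors, \emph{Math. Nachr.} \textbf{291} (2018), 928--965.

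\bibitem[Pa02]{Pa02}
X.-B.~Pan, Upper critical field for superconductors with edges and corners, \emph{Calc. Var. Partial Differential Equations} \textbf{14} (2002), 447--482.

\bibitem[R]{R}
N.~Raymond, \emph{Bound States of the Magnetic Schr\"odinger Operator}, EMS Tracts in Mathematics, 2017.

\end{thebibliography}

\end{document}
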